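\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{qst}[thm]{Question}

\newcommand{\af}{\alpha}
\newcommand{\gm}{\gamma}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\Ld}{\Lambda}
\newcommand{\N}{\mathbb{Z}_{>0}}
\newcommand{\Cu}{\operatorname{Cu}}
\newcommand{\W}{\operatorname{W}}
\newcommand{\QT}{\operatorname{QT}}
\newcommand{\rc}{\operatorname{rc}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\cl}[1]{\langle #1 \rangle}
\newcommand{\CGAa}{C^*(G,A,\af)}
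\newcommand{\andeqn}{\qquad\text{and}\qquad}

\title[Cuntz comparison for weak tracial Rokhlin actions]{The Cuntz semigroup
and the radius of comparison for weak tracial Rokhlin actions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a finite group $G$ act with the weak tracial Rokhlin property on an
infinite-dimensional stably finite simple unital C*-algebra $A$.
Asadi-Vasfi, Golestani, and Phillips identified the purely positive parts of the
Cuntz semigroups of the fixed point algebra and the crossed product with the
invariant purely positive part of $\Cu(A)$, and bounded the radii of comparison
of these algebras by $\rc(A)$ and $\rc(A)/\card(G)$.
We give a short proof of these results.
A single equivalence $z^*z \sim zz^*$ in an algebra of nets over the crossed product
yields both injectivity and the factor $1/\card(G)$.
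Surjectivity comes from comparing two orthogonal sums term by term.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{Sec_Intro}

We give a short proof of the following theorem of Asadi-Vasfi, Golestani, and
Phillips~\cite{AGP}. Here $\Cu_+$ denotes the set of Cuntz classes which are
not classes of projections; the other terms are recalled in
Section~\ref{Sec_Prelim} and Definition~\ref{D_wTRP}.

\begin{thm}\label{T_Main}
Let $\af \colon G \to \Aut(A)$ be an action of a finite group, with the weak tracial
Rokhlin property, on an infinite-dimensional stably finite simple unital
C*-algebra.
\begin{enumerate}
\item\label{Main_rc}
The radii of comparison satisfy
\[
\rc(A^{\af}) \leq \rc(A)
\andeqn
\rc\big(\CGAa\big) = \frac{\rc(A^{\af})}{\card(G)} \leq \frac{\rc(A)}{\card(G)}.
\]
\item\label{Main_Cu}
The inclusion $A^{\af} \to A$ induces an isomorphism of ordered semigroups
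\[
\Cu_+(A^{\af}) \cup \{0\} \to \Cu_+(A)^{\af} \cup \{0\},
\]
and both are isomorphic to $\Cu_+\big(\CGAa\big) \cup \{0\}$.
\item\label{Main_W}
If $A^{\af}$ has stable rank one, then (\ref{Main_Cu}) also holds with $\W_+$ in place of $\Cu_+$.
\end{enumerate}
\end{thm}

This combines Theorems 4.1, 4.5, and 5.5 and Corollaries 5.6 and 5.8 of~\cite{AGP}.
(Numbers refer to the arXiv version of August 2019.)
See Theorems \ref{T_rcFix}, \ref{T_rcCP}, and~\ref{T_Iso} and Corollary~\ref{C_W} below.
We quote no result from~\cite{AGP}, and none from elsewhere about Rokhlin type
properties. The AH algebra in Section~6 of~\cite{AGP} is a separate
construction, which we do not revisit.

For actions with the Rokhlin property, the Cuntz semigroup of the fixed point algebra
was computed by Gardella and Santiago~\cite{GS}; see also the treatment by sequentially
split homomorphisms in~\cite{BS}.
In the weak tracial case, Lee and Osaka~\cite{LO} replace the splitting
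homomorphism by an order zero map into a sequence algebra.
Asadi-Vasfi and Elliott~\cite{AE} extend the results of~\cite{AGP} to nonunital
algebras, assuming exactness for the radius of comparison of the crossed product.
Fang and Tian~\cite{FT} prove injectivity in~(\ref{Main_Cu}) and the first
inequality in~(\ref{Main_rc}) for a class of compact group actions, using central
sequences and an approximately order zero averaging map from $A$ to~$A^{\af}$.

The proof of injectivity in~\cite{AGP} takes an element implementing a Cuntz
subequivalence in~$A$ and averages it over a Rokhlin tower.
The tower must first be made equivariant, and its remainder must be shown to be small
in~$A^{\af}$ (Lemmas 3.3--3.7 there).
Two further sets of norm estimates give the value of quasitraces on the averaging
projection (Lemma~4.4) and surjectivity (Lemmas 5.1 and~5.3).

We avoid all of these estimates.
Set $B = \CGAa$, and let $p \in B$ be the average of the standard unitaries, so that
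$A^{\af} \cong pBp$.
The Rokhlin towers define elements $f_g$, with sum~$f$, in an algebra of nets.
Multiplication by $f$ changes every Cuntz class by at most one fixed class~$\nu$,
and $\nu$ lies below all nonzero classes coming from $A$ or~$B$.
For a positive element $a$ of~$A^{\af}$, computing $z^*z$ and $zz^*$ for
$z = (f_1a)^{1/2}p$ gives
\begin{equation}\label{Eq_Key}
\cl{fap} = \cl{f_1a}.
\end{equation}
Up to~$\nu$, the left side is the class of $a$ in $A^{\af} \cong pBp$.
The right side depends only on the class of $a$ in~$A$, because $f_1$ commutes with~$A$.
This is injectivity up to an arbitrarily small error, which a purely positive element absorbs.
The case $a = 1$ of~(\ref{Eq_Key}) gives the factor $1/\card(G)$.
For surjectivity, if the class of $a$ is invariant, then the invariant element
$\sum_g f_g\af_g(a)$ is equivalent, term by term, to~$fa$.

Several ingredients are borrowed.
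Behind~(\ref{Eq_Key}) is the relation $f_1pf_1 = f_1^2/\card(G)$.
It is familiar from the connection between Rokhlin projections and Jones
projections~\cite{KOT}, and an approximate form occurs in the proof of Lemma~4.4 of~\cite{AGP}.
The map $a \mapsto \sum_g f_g\af_g(a)$ is the averaging map of the work cited above.
The class $\nu$ is in the spirit of the Cuntz-null sequences of~\cite{FLL}, and
absorption of small errors by purely positive elements comes from~\cite{Ph} and~\cite{AGP}.
What we add is the use of~(\ref{Eq_Key}) in place of the averaging of subequivalences,
together with the reduction of all error terms to~$\nu$.

Section~\ref{Sec_Prelim} recalls general facts which involve no group action.
Injectivity is proved in Section~\ref{Sec_Inj}, the statements on the radius of comparison in
Section~\ref{Sec_rc}, and surjectivity in Section~\ref{Sec_Surj}.
Section~\ref{Sec_Q} records two questions which the argument does not settle.

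\section{Preliminaries}\label{Sec_Prelim}

Everything in this section is standard. We include the short proofs.

\subsection{Cuntz subequivalence}

Let $C$ be a C*-algebra, and regard $C \subseteq M_k(C) \subseteq K \otimes C$ as usual.
For $a, b \in (K \otimes C)_+$, write $a \precsim_C b$ if $a$ is a norm limit of elements
$vbv^*$ with $v \in K \otimes C$, and write $a \sim_C b$ if also $b \precsim_C a$.
The classes $\cl{a}_C$, added by direct sum, form the ordered semigroup $\Cu(C)$.
We drop the subscript when the algebra is clear.
The classes of elements of $\bigcup_k M_k(C)_+$ form the subsemigroup $\W(C)$.
The \emph{purely positive} part $\Cu_+(C)$ consists of the classes which are not
classes of projections, and $\W_+(C) = \W(C) \cap \Cu_+(C)$.
We write $\xi \ll \eta$ if every nondecreasing sequence whose supremum dominates
$\eta$ has a term dominating~$\xi$.

Parts (\ref{B_sum}) and~(\ref{B_close}) of the next lemma are in Section~2 of~\cite{KR00},
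and Parts (\ref{B_sup}) and~(\ref{B_ll}) are from~\cite{CEI}.
See~\cite{GP} for an exposition. We usually use them without comment.

\begin{lem}\label{L_Basic}
Let $C$ be a C*-algebra, let $a, b \in (K \otimes C)_+$, and let $z \in K \otimes C$.
\begin{enumerate}
\item\label{B_sum}
We have $z^*z \sim zz^*$.
If $a \leq b$, or if $a \in \overline{b(K \otimes C)b}$, then $a \precsim b$.
Also $\cl{a + b} \leq \cl{a} + \cl{b}$, with equality when $ab = 0$.
\item\label{B_close}
If $\|a - b\| < \ep$, then $(a - \ep)_+ \precsim b$.
\item\label{B_sup}
Nondecreasing sequences in $\Cu(C)$ have suprema, and these are preserved by addition
and by the maps induced by homomorphisms.
Moreover, $\cl{a} = \sup_k \cl{(a - 1/k)_+}$.
\item\label{B_ll}
We have $\xi \ll \cl{a}$ if and only if $\xi \leq \cl{(a - \ep)_+}$ for some $\ep > 0$.
\end{enumerate}
\end{lem}

\begin{lem}\label{L_Corner}
Let $q$ be a full projection in a unital C*-algebra~$C$.
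The inclusion induces an isomorphism of ordered semigroups $\Cu(qCq) \to \Cu(C)$,
carrying $\W(qCq)$ onto $\W(C)$ and $\Cu_+(qCq)$ onto $\Cu_+(C)$.
\end{lem}

\begin{proof}
Subequivalence is unchanged on passing to a hereditary subalgebra.
By fullness, there are $k \in \N$ and a partial isometry $v \in M_k(C)$ with $v^*v = 1_C$ and
$vv^* \in M_k(qCq)$.
Conjugation by $1 \otimes v$ moves $K \otimes C$ into $K \otimes M_k(qCq)$, and it
preserves Cuntz classes, projections, and finite matrices.
\end{proof}

The following combines Lemmas 2.1, 2.4, and~2.6 of~\cite{Ph}.

\begin{lem}\label{L_Small}
Let $C$ be an infinite-dimensional simple unital C*-algebra, let $m \in \N$, and let
$\zeta_1, \ldots, \zeta_k \in \Cu(C)$ be nonzero.
Then there is $y \in C_+$ such that $\spec(y) = [0,1]$ and $m\cl{y} \leq \zeta_j$ for all~$j$.
\end{lem}

\begin{proof}
Given nonzero $a, b \in (K \otimes C)_+$, simplicity provides a nonzero element of the form
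$w = a^{1/2}zb^{1/2}$, and then $\cl{w^*w}$ lies below $\cl{a}$ and $\cl{b}$.
Repeating this, with $b = 1_C$ at the last step, we see that any finitely many nonzero
classes dominate the class of some nonzero element of~$C_+$.
Choose such an element $x$ for $\zeta_1, \ldots, \zeta_k$.

Every nonzero hereditary subalgebra of $C$ is simple and not of type~I, so it contains a
positive element with spectrum $[0,1]$ (page~61 of~\cite{AS}).
In particular, $\overline{xCx}$ contains $m$ orthogonal nonzero positive elements.
Choose a nonzero $x_0 \in C_+$ subequivalent to each of them, and take $y \in \overline{x_0Cx_0}$
positive with spectrum $[0,1]$.
\end{proof}

\begin{lem}\label{L_Pure}
Let $C$ be a stably finite simple unital C*-algebra.
For $a \in (K \otimes C)_+$, the following are equivalent:
\begin{enumerate}
\item\label{P_a} $\cl{a} \in \Cu_+(C)$.
\item\label{P_b} $0$ is a limit point of $\spec(a)$.
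\item\label{P_c} For every $\xi \ll \cl{a}$ there is a nonzero $\zeta \in \Cu(C)$ with
$\xi + \zeta \ll \cl{a}$.
\end{enumerate}
\end{lem}

\begin{proof}
If (\ref{P_b}) fails, then $a$ is equivalent to its support projection, so (\ref{P_a}) fails.

Assume (\ref{P_b}), and let $\xi \leq \cl{(a - \dt)_+}$ with $\dt > 0$.
Choose $t \in \spec(a) \cap (0, \dt)$ and a continuous function $h \geq 0$, supported in
$(t/2, \dt)$, with $h(t) = 1$.
Then $h(a)$ is nonzero and orthogonal to $(a - \dt)_+$, and
$(a - \dt)_+ + h(a) \precsim (a - t/2)_+$.
So (\ref{P_c}) holds with $\zeta = \cl{h(a)}$.

Assume (\ref{P_c}), and suppose $a \sim q$ for a projection~$q$.
Since $\cl{q} \ll \cl{q}$, there is $\zeta \neq 0$ with $\cl{q} + \zeta \leq \cl{q}$, and hence
$\cl{q} + m\zeta \leq \cl{q}$ for all~$m$.
By simplicity, $q \oplus 1 \precsim q$, contradicting stable finiteness.
\end{proof}

\subsection{Quasitraces and the radius of comparison}\label{Sec_QT}

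Let $C$ be a stably finite unital C*-algebra, and let $\QT(C)$ be the set of its
normalized $2$-quasitraces. We need the following facts from~\cite{BH}.
The set $\QT(C)$ is not empty.
Each $\tau \in \QT(C)$ extends canonically to the matrix algebras over~$C$, and
$d_{\tau}(a) = \lim_{k} \tau(a^{1/k})$ defines an additive order preserving function on $\W(C)$.
If $q \in C$ is a full projection, then $\tau \mapsto \tau(q)^{-1}\tau|_{qCq}$ is a
bijection from $\QT(C)$ to $\QT(qCq)$ (Propositions II.4.1 and II.4.2 of~\cite{BH}).

\begin{dfn}[\cite{Tom}]
For $r \in [0, \infty)$, the algebra $C$ has \emph{$r$-comparison} if any $\xi, \eta \in \W(C)$
with $d_{\tau}(\xi) + r < d_{\tau}(\eta)$ for all $\tau \in \QT(C)$ satisfy $\xi \leq \eta$.
The \emph{radius of comparison} $\rc(C) \in [0, \infty]$ is the infimum of all such~$r$.
\end{dfn}

\subsection{Algebras of nets}

Let $\Ld$ be a directed set and let $C$ be a unital C*-algebra.
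Let $C_{\Ld}$ be the quotient of $\ell^{\infty}(\Ld, C)$ by the ideal of nets converging to zero.
The norm of the class of $(c_{\ld})$ is $\limsup_{\ld} \|c_{\ld}\|$, and we embed $C$ in
$C_{\Ld}$ as the constant nets.
A bounded net in $K \otimes C$ \emph{represents} $s \in K \otimes C_{\Ld}$ if its class is the
image of $s$ under the canonical homomorphism $K \otimes C_{\Ld} \to (K \otimes C)_{\Ld}$.
Representatives respect algebraic operations and continuous functional calculus.

Part~(\ref{N_up}) of the next lemma is a version of Lemma~2.7 of~\cite{AGP}
and Lemma~2.4 of~\cite{KR02}.

\begin{lem}\label{L_Net}
Let $s, t \in (K \otimes C_{\Ld})_+$ be represented by nets $(s_{\ld})$ and $(t_{\ld})$ of
positive elements.
\begin{enumerate}
\item\label{N_down}
If $s \precsim_{C_{\Ld}} t$ and $\ep > 0$, then $(s_{\ld} - \ep)_+ \precsim_C t_{\ld}$
for all sufficiently large~$\ld$.
In particular, $\Cu(C) \to \Cu(C_{\Ld})$ is an order embedding.
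\item\label{N_up}
Suppose $s \in C_{\Ld}$ and all $s_{\ld}$ are in~$C$. Let $y \in C_+$ and $\dt > 0$.
If $s_{\ld} \precsim_C (y - \dt)_+$ for all sufficiently large~$\ld$, then $s \precsim_{C_{\Ld}} y$.
\end{enumerate}
\end{lem}

\begin{proof}
For~(\ref{N_down}), choose $v$ with $\|vtv^* - s\| < \ep$, and a net $(v_{\ld})$ representing it.
Then $\|v_{\ld}t_{\ld}v_{\ld}^* - s_{\ld}\| < \ep$ for large~$\ld$, and
Lemma \ref{L_Basic}(\ref{B_close}) applies.

For~(\ref{N_up}), let $\ep > 0$.
For large $\ld$ there is $v_{\ld} \in C(y - \dt)_+^{1/2}$ with
$\|v_{\ld}v_{\ld}^* - s_{\ld}\| < \ep$; set $v_{\ld} = 0$ for the other~$\ld$.
This net is bounded, so it defines $v \in C_{\Ld}$.
With $h(r) = \max(r, \dt)^{-1/2}$, we have $vh(y)\, y\, h(y)v^* = vv^*$, which is within $\ep$ of~$s$.
\end{proof}

\section{Injectivity of $\Cu_+(A^{\af}) \to \Cu_+(A)^{\af}$}\label{Sec_Inj}

In this section we assemble the Rokhlin towers into one exact tower in an algebra of nets,
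prove~(\ref{Eq_Key}), and deduce injectivity.
We use the weak tracial Rokhlin property as formulated in Definition~3.2 of~\cite{AGP}.

\begin{dfn}\label{D_wTRP}
An action $\af$ of a finite group $G$ on a simple unital C*-algebra $A$ has the
\emph{weak tracial Rokhlin property} if, given a finite set $F \subseteq A$, a number $\ep > 0$, and
$x \in A_+$ of norm one, one can find orthogonal positive contractions $f_g \in A$, for $g \in G$,
whose sum $f$ satisfies $1 - f \precsim_A x$ and $\|fxf\| > 1 - \ep$, and such that
\[
\|af_g - f_ga\| < \ep \andeqn \|\af_g(f_h) - f_{gh}\| < \ep
\]
for all $a \in F$ and $g, h \in G$.
\end{dfn}

\begin{ntn}\label{N_Standing}
From now on, $G$, $A$, and $\af$ are as in Theorem~\ref{T_Main}.
Let $\iota_* \colon \Cu(A^{\af}) \to \Cu(A)$ be the map induced by the inclusion.
Set $n = \card(G)$ and $B = \CGAa$, let $u_g \in B$ be the standard unitaries, and set
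$p = \frac{1}{n}\sum_{g \in G} u_g$.
Then $p$ is a projection and $u_gp = p$, so that
\begin{equation}\label{Eq_pap}
pap = \frac{1}{n} \sum_{g \in G} \af_g(a)p
\end{equation}
for $a \in A$. Consequently $a \mapsto ap$ is an isomorphism from $A^{\af}$ to $pBp$
(see~\cite{Ros}).
The algebras $A^{\af} \subseteq A$ and $B \subseteq M_n(A)$ are stably finite.

Let $\Ld$ be the set of finite subsets of $A$ containing~$1$, directed by inclusion.
We have $A_{\Ld} \subseteq B_{\Ld}$, and conjugation by $u_g$ implements the coordinatewise
action on~$A_{\Ld}$, still called~$\af$.
Formula~(\ref{Eq_pap}) therefore holds for $a \in K \otimes A_{\Ld}$.
Here and below, when $c \in B_{\Ld}$ multiplies an element of $K \otimes B_{\Ld}$, it stands for
the multiplier $1 \otimes c$.
\end{ntn}

\begin{lem}\label{L_Tower}
There are orthogonal positive contractions $f_g \in A_{\Ld}$, for $g \in G$, such that, with
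$f = \sum_{g} f_g$:
\begin{enumerate}
\item\label{T_comm}
Each $f_g$ commutes with~$A$, and $\af_g(f_h) = f_{gh}$ for all $g, h \in G$.
\item\label{T_nz}
$f_1 \neq 0$.
\item\label{T_small}
$1 - f \precsim_{A_{\Ld}} y$ for every nonzero $y \in A_+$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\ld \in \Ld$, use Lemma~\ref{L_Small} to find $x_{\ld} \in A_+$ of norm one which is
subequivalent to every nonzero positive element of~$\ld$.
Apply Definition~\ref{D_wTRP} with $F = \ld$, $\ep = 1/\card(\ld)$, and $x = x_{\ld}$, getting
$f_{g, \ld}$ with sum~$f_{\ld}$. Let $f_g$ be the class of $(f_{g, \ld})_{\ld \in \Ld}$.
Then (\ref{T_comm}) holds.
Since $\|f_{\ld}x_{\ld}f_{\ld}\| \to 1$, we have $f \neq 0$, and (\ref{T_nz}) follows
from~(\ref{T_comm}).
For~(\ref{T_small}), we may take $\|y\| = 1$.
As soon as $(y - \frac{1}{2})_+ \in \ld$, we have $1 - f_{\ld} \precsim_A (y - \frac{1}{2})_+$.
Now apply Lemma \ref{L_Net}(\ref{N_up}).
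\end{proof}

Fix these elements, and fix a net $(e_{\ld})$ in $A_+$ representing~$f_1^{1/2}$.
Since $f$ is invariant and commutes with~$A$, it commutes with~$B$.

The next lemma is known for pointwise outer actions, by the method of
Kishimoto~\cite{Ks}; see also Section~5 of~\cite{HO}. The tower gives a direct proof.

\begin{lem}\label{L_Dom}
For every nonzero $b \in B_+$ there is a nonzero $x \in A_+$ with $x \precsim_B b$.
The algebras $B$ and $A^{\af}$ are simple and infinite-dimensional, and $p$ is full in~$B$.
\end{lem}

\begin{proof}
Write $b = \sum_g b_gu_g$ with $b_g \in A$.
Then $b_1$ is positive and nonzero, since the standard conditional expectation is faithful.
For $g \neq 1$ we have $f_1^{1/2}b_gu_gf_1^{1/2} = b_gf_1^{1/2}f_g^{1/2}u_g = 0$. Therefore
\[
f_1b_1 = f_1^{1/2}bf_1^{1/2} \precsim_{B_{\Ld}} b.
\]
The set $\{a \in A \colon f_1a = 0\}$ is a closed ideal of $A$ which does not contain~$1$.
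So it is zero, and we can choose $\ep$ with $0 < \ep < \|f_1b_1\|$.
By Lemma \ref{L_Net}(\ref{N_down}), $(e_{\ld}b_1e_{\ld} - \ep)_+ \precsim_B b$ for all large~$\ld$.
These elements are nonzero for a cofinal set of~$\ld$, which gives~$x$.

It follows that every nonzero closed ideal of $B$ meets $A$ nontrivially, and so contains~$1$.
Thus $B$ is simple, unital, and infinite-dimensional.
Its nonzero corner $pBp \cong A^{\af}$ is then full and has the same properties.
\end{proof}

\begin{lem}\label{L_Nu}
Let $C$ be either $A$ or~$B$, and set $\nu = \sup_{m} m\cl{1 - f} \in \Cu(C_{\Ld})$.
The following hold in $\Cu(C_{\Ld})$:
\begin{enumerate}
\item\label{Nu_small}
$\nu \leq \cl{c}$ for every nonzero $c \in (K \otimes C)_+$.
\item\label{Nu_cut}
$\cl{fc} \leq \cl{c} \leq \cl{fc} + \nu$ for every $c \in (K \otimes C)_+$.
\end{enumerate}
\end{lem}

\begin{proof}
For~(\ref{Nu_small}), let $m \in \N$.
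Lemma~\ref{L_Small} gives a nonzero $y \in C_+$ with $m\cl{y} \leq \cl{c}$, and by
Lemma~\ref{L_Dom} we may take $y \in A_+$.
So $m\cl{1 - f} \leq \cl{c}$ by Lemma \ref{L_Tower}(\ref{T_small}).

For~(\ref{Nu_cut}), $c$ is the sum of the positive elements $fc$ and $(1 - f)c$, so it is
enough to show that $\cl{(1 - f)c} \leq \nu$.
If $c \in M_m(C)$, this follows from $(1 - f)c \leq \|c\| \cdot 1_{M_m} \otimes (1 - f)$.
The general case follows by approximation, using Parts (\ref{B_close}) and~(\ref{B_sup}) of
Lemma~\ref{L_Basic}.
\end{proof}

\begin{lem}\label{L_Key}
Let $a, b \in (K \otimes A)_+$.
\begin{enumerate}
\item\label{K_mult}
If $a \precsim_A b$, then $f_ga \precsim_{A_{\Ld}} f_gb$ for all $g \in G$.
\item\label{K_id}
If $a \in K \otimes A^{\af}$, then $fap \sim_{B_{\Ld}} f_1a$.
\end{enumerate}
\end{lem}

\begin{proof}
If $v_kbv_k^* \to a$ in $K \otimes A$, then $v_k(f_gb)v_k^* = f_gv_kbv_k^* \to f_ga$.
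This is~(\ref{K_mult}).

For~(\ref{K_id}), set $z = (f_1a)^{1/2}p$.
Using~(\ref{Eq_pap}) for the first formula and orthogonality of the $f_g$ for the second, we get
\[
z^*z = \frac{1}{n} \sum_{g \in G} f_gap = \frac{1}{n} fap
\andeqn
zz^* = \frac{1}{n} \sum_{g \in G} (f_1a)^{1/2}(f_ga)^{1/2}u_g = \frac{1}{n} f_1a.
\qedhere
\]
\end{proof}

\begin{prp}\label{P_Inj}
Let $\xi, \eta \in \Cu(A^{\af})$ satisfy $\iota_*(\xi) \leq \iota_*(\eta)$.
\begin{enumerate}
\item\label{I_err}
For every nonzero $\zeta \in \Cu(A^{\af})$, we have $\xi \leq \eta + \zeta$.
\item\label{I_pure}
If $\eta \in \Cu_+(A^{\af}) \cup \{0\}$, then $\xi \leq \eta$.
\end{enumerate}
\end{prp}

\begin{proof}
Write $\xi = \cl{a}$ and $\eta = \cl{b}$ with $a, b \in (K \otimes A^{\af})_+$, so that
$a \precsim_A b$.

For~(\ref{I_err}), write $\zeta = \cl{y}$.
Using Lemma~\ref{L_Nu} at the first and last steps and Lemma~\ref{L_Key} at the other three,
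we get, in $\Cu(B_{\Ld})$,
\[
\cl{ap} \leq \cl{fap} + \nu = \cl{f_1a} + \nu \leq \cl{f_1b} + \nu
 = \cl{fbp} + \nu \leq \cl{bp} + \cl{yp}.
\]
By Lemma \ref{L_Net}(\ref{N_down}), the inequality $\cl{ap} \leq \cl{bp} + \cl{yp}$ holds in $\Cu(B)$.
By Lemma~\ref{L_Corner}, it holds in $\Cu(pBp)$. That is, $\xi \leq \eta + \zeta$.

In~(\ref{I_pure}), if $b = 0$ then $a = 0$. So assume $\eta \in \Cu_+(A^{\af})$, and let $\ep > 0$.
There is $\dt > 0$ with $(a - \ep)_+ \precsim_A (b - \dt)_+$.
Lemma~\ref{L_Pure} gives a nonzero $\zeta \in \Cu(A^{\af})$ with
$\cl{(b - \dt)_+} + \zeta \leq \eta$.
Part~(\ref{I_err}) now shows that $\cl{(a - \ep)_+} \leq \eta$ in $\Cu(A^{\af})$.
Let $\ep \to 0$.
\end{proof}

\section{Radius of comparison of the fixed point algebra and crossed product}\label{Sec_rc}

The results of this section need only injectivity and Lemma~\ref{L_Key}.
We keep Notation~\ref{N_Standing}.

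\begin{thm}\label{T_rcFix}
We have $\rc(A^{\af}) \leq \rc(A)$.
\end{thm}

\begin{proof}
Suppose $A$ has $r$-comparison, and let $\ep > 0$.
We show that $A^{\af}$ has $(r + \ep)$-comparison.
So let $a, b \in M_k(A^{\af})_+$ satisfy $d_{\tau}(a) + r + \ep < d_{\tau}(b)$ for all
$\tau \in \QT(A^{\af})$. In particular, $b \neq 0$.

We first find $c \in M_k(A^{\af})_+$ such that $\cl{c}$ is purely positive,
$c \precsim_{A^{\af}} b$, and $d_{\tau}(b) \leq d_{\tau}(c) + \ep$ for all $\tau \in \QT(A^{\af})$.
If $\cl{b}$ is purely positive, take $c = b$.
Otherwise, by Lemma~\ref{L_Pure}, we may replace $b$ by its support projection.
Choose $m > k/\ep$. Lemma~\ref{L_Small}, applied to $bM_k(A^{\af})b$, gives an element $y$ with
$0 \leq y \leq b$, $\spec(y) = [0,1]$, and $m\cl{y} \leq \cl{b}$.
Then $c = b - y$ has spectrum $[0,1]$, and
$d_{\tau}(b) \leq d_{\tau}(c) + d_{\tau}(y) \leq d_{\tau}(c) + k/m$, as required.

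Now $d_{\tau}(a) + r < d_{\tau}(c)$ for all $\tau \in \QT(A^{\af})$, and so, by restriction,
for all $\tau \in \QT(A)$. Hence $a \precsim_A c$.
Proposition \ref{P_Inj}(\ref{I_pure}) gives $a \precsim_{A^{\af}} c \precsim_{A^{\af}} b$.
\end{proof}

\begin{lem}\label{L_Trace}
Every $\tau \in \QT(B)$ satisfies $\tau(p) = 1/n$.
\end{lem}

\begin{proof}
The elements $f_g = u_gf_1u_g^*$ are orthogonal and equivalent in~$B_{\Ld}$.
So Lemma \ref{L_Key}(\ref{K_id}), with $a = 1$, gives $\cl{f} = n\cl{f_1} = n\cl{fp}$.
Since $n\nu = \nu$, Lemma \ref{L_Nu}(\ref{Nu_cut}) implies
\[
n\cl{p} \leq \cl{f} + \nu \leq \cl{1} + \nu
\andeqn
\cl{1} \leq \cl{f} + \nu \leq n\cl{p} + \nu.
\]
Let $m \in \N$, and choose a nonzero $y \in B_+$ with $m\cl{y} \leq \cl{1}$.
By Lemma \ref{L_Nu}(\ref{Nu_small}) and Lemma \ref{L_Net}(\ref{N_down}), we have
$n\cl{p} \leq \cl{1} + \cl{y}$ and $\cl{1} \leq n\cl{p} + \cl{y}$ in $\W(B)$.
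Applying $d_{\tau}$ gives $|n\tau(p) - 1| \leq 1/m$, and $m$ is arbitrary.
\end{proof}

\begin{thm}\label{T_rcCP}
We have $\rc(B) = \frac{1}{n}\rc(A^{\af}) \leq \frac{1}{n}\rc(A)$.
\end{thm}

\begin{proof}
Since $p$ is full, Lemma~\ref{L_Corner} identifies $\W(pBp)$ with $\W(B)$.
By Lemma~\ref{L_Trace} and the facts in Subsection~\ref{Sec_QT}, the functions $d_{\sigma}$ for
$\sigma \in \QT(pBp)$ are then exactly the functions $nd_{\tau}$ for $\tau \in \QT(B)$.
So $A^{\af} \cong pBp$ has $r$-comparison if and only if $B$ has $(r/n)$-comparison.
This proves the equality. The inequality follows from Theorem~\ref{T_rcFix}.
\end{proof}

\section{Surjectivity of $\Cu_+(A^{\af}) \to \Cu_+(A)^{\af}$}\label{Sec_Surj}

We show that every invariant purely positive class can be approximated from below by
classes coming from~$A^{\af}$, and then take a supremum.
Notation~\ref{N_Standing} remains in force.
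The first lemma and its proof are essentially those of Lemma~5.2 of~\cite{AGP}.

\begin{lem}\label{L_SmallFixed}
For every nonzero $\zeta \in \Cu(A)$ there is $y \in (A^{\af})_+$ with $\spec(y) = [0,1]$ and
$\cl{y}_A \leq \zeta$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{L_Small} twice, getting first a nonzero $x_0 \in A_+$ with $n\cl{x_0} \leq \zeta$,
and then a nonzero $x \in A_+$ with $x \precsim_A \af_g^{-1}(x_0)$ for all $g \in G$.
The element $x_1 = \sum_g \af_g(x)$ of $A^{\af}$ is nonzero, and
$\cl{x_1}_A \leq n\cl{x_0}_A \leq \zeta$.
Lemma~\ref{L_Small}, applied in~$A^{\af}$, gives $y \precsim_{A^{\af}} x_1$ with spectrum $[0,1]$.
\end{proof}

\begin{lem}\label{L_Approx}
Let $a \in (K \otimes A)_+$ satisfy $\cl{a} \in \Cu_+(A)^{\af}$, and let $\ep > 0$.
Then there is $\xi \in \Cu_+(A^{\af})$ such that
$\cl{(a - 2\ep)_+} \leq \iota_*(\xi) \ll \cl{a}$.
\end{lem}

\begin{proof}
Define
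\[
c = \sum_{g \in G} f_g\af_g(a) \in (K \otimes A_{\Ld})_+
\andeqn
c_{\ld} = \sum_{g \in G} \af_g(e_{\ld}ae_{\ld}) \in (K \otimes A^{\af})_+.
\]
The net $(c_{\ld})$ represents~$c$.
Using orthogonality at the first and last steps, and $\af_g(a) \sim_A a$ and
Lemma \ref{L_Key}(\ref{K_mult}) at the second step, we get, in $\Cu(A_{\Ld})$,
\[
\cl{c} = \sum_{g \in G} \cl{f_g\af_g(a)} = \sum_{g \in G} \cl{f_ga} = \cl{fa}.
\]
So $\cl{c} \leq \cl{a} \leq \cl{c} + \nu$ by Lemma \ref{L_Nu}(\ref{Nu_cut}).
By Parts (\ref{B_sup}) and~(\ref{B_ll}) of Lemma~\ref{L_Basic}, we can choose first $\gm > 0$ and then
$\dt > 0$ such that
\begin{equation}\label{Eq_Squeeze}
\cl{(a - \ep)_+} \leq \cl{(c - 2\gm)_+} + \nu
\andeqn
\cl{(c - \gm)_+} \leq \cl{(a - \dt)_+}.
\end{equation}
Lemmas \ref{L_Pure} and~\ref{L_SmallFixed} provide $y \in (A^{\af})_+$ with $\spec(y) = [0,1]$ and
\[
\cl{(a - \dt)_+}_A + \cl{y}_A \ll \cl{a}_A.
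\]
By Lemma \ref{L_Nu}(\ref{Nu_small}), we may replace $\nu$ by $\cl{y}$ in~(\ref{Eq_Squeeze}).
Then Lemma \ref{L_Net}(\ref{N_down}) gives $\ld$ such that
\[
(a - 2\ep)_+ \precsim_A (c_{\ld} - 2\gm)_+ \oplus y
\andeqn
(c_{\ld} - 2\gm)_+ \precsim_A (a - \dt)_+.
\]
Take $\xi = \cl{(c_{\ld} - 2\gm)_+ \oplus y}_{A^{\af}}$.
It satisfies the required inequalities, and it is purely positive by Lemma~\ref{L_Pure}.
\end{proof}

\begin{thm}\label{T_Iso}
The map $\iota_*$ restricts to an isomorphism of ordered semigroups from
$\Cu_+(A^{\af}) \cup \{0\}$ to $\Cu_+(A)^{\af} \cup \{0\}$.
Both are isomorphic to $\Cu_+(B) \cup \{0\}$.
\end{thm}

\begin{proof}
The spectral criterion in Lemma~\ref{L_Pure} shows that these sets are semigroups and that
$\iota_*$ maps the first into the second.
The restriction is an order embedding by Proposition \ref{P_Inj}(\ref{I_pure}).

Let $\cl{a} \in \Cu_+(A)^{\af}$, and set $\xi_0 = 0$.
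Given $\xi_{k - 1}$ with $\iota_*(\xi_{k - 1}) \ll \cl{a}$, choose $\ep \in (0, 1/k)$ with
$\iota_*(\xi_{k - 1}) \leq \cl{(a - 2\ep)_+}$.
Lemma~\ref{L_Approx} gives $\xi_k \in \Cu_+(A^{\af})$ with
\[
\iota_*(\xi_{k - 1}) \leq \cl{(a - 2\ep)_+} \leq \iota_*(\xi_k) \ll \cl{a}.
\]
The sequence $(\xi_k)$ is nondecreasing by Proposition \ref{P_Inj}(\ref{I_pure}), and its
supremum $\xi$ satisfies $\iota_*(\xi) = \sup_k \iota_*(\xi_k) = \cl{a}$.
Since $\cl{a}$ is not the class of a projection, neither is~$\xi$. This proves surjectivity.

The last statement follows from Lemma~\ref{L_Corner}, since $A^{\af} \cong pBp$ and $p$ is full.
\end{proof}

For the statement about $\W_+$ we use Theorem~3 of~\cite{CEI}.
In terms of positive elements, it says that if $C$ has stable rank one and $a \precsim_C b$,
then $a = z^*z$ for some $z \in K \otimes C$ with $zz^* \in \overline{b(K \otimes C)b}$.

\begin{cor}\label{C_W}
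If $A^{\af}$ has stable rank one, then $\iota_*$ restricts to an isomorphism of ordered semigroups from
$\W_+(A^{\af}) \cup \{0\}$ to $\W_+(A)^{\af} \cup \{0\}$.
Both are isomorphic to $\W_+(B) \cup \{0\}$.
\end{cor}

\begin{proof}
By Theorem~\ref{T_Iso} and Lemma~\ref{L_Corner}, it suffices to show that if $\xi \in \Cu(A^{\af})$ and
$\iota_*(\xi) \in \W(A)$, then $\xi \in \W(A^{\af})$.
Choose $m$ with $\iota_*(\xi) \leq m\cl{1}$.
Proposition \ref{P_Inj}(\ref{I_err}) gives $\xi \leq (m + 1)\cl{1}$ in $\Cu(A^{\af})$.
By the result just quoted, $\xi$ is the class of an element of $M_{m + 1}(A^{\af})$.
\end{proof}

As in Corollary~5.6 of~\cite{AGP}, stable finiteness of $A$ need not be assumed here.
It was not used for Lemma~\ref{L_Dom}, which shows that $B$ is a corner of a matrix algebra
over~$A^{\af}$. So if $A^{\af}$ has stable rank one, then $B$ and its subalgebra $A$ are stably finite.

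\section{Open problems}\label{Sec_Q}

Two of the questions raised in Section~7 of~\cite{AGP} concern the sharpness of
Theorem~\ref{T_Main}. We do not know the answer to either.

\begin{qst}
Under the hypotheses of Theorem~\ref{T_Main}, must $\rc(A^{\af}) = \rc(A)$?
\end{qst}

Theorem~\ref{T_Iso} sees only invariant classes, while a failure of $r$-comparison in $A$
might be witnessed only by classes which are not invariant.

\begin{qst}
Does Corollary~\ref{C_W} hold without stable rank one?
\end{qst}

The proof above needs only that every class in $\Cu(A^{\af})$ dominated by a multiple of
$\cl{1}$ belong to $\W(A^{\af})$.

\end{document}
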